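\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hook}{\lrcorner\,}
\newcommand{\G}{\mathrm{G}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
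\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spa}[1]{\operatorname{span}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{Closed $\G_2$-eigenforms and local homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed $\G_2$-structures that are eigenforms of their own Laplacian, with non-zero eigenvalue, are examined in the presence of symmetry. It is proved that no such structure is homogeneous, even locally, whatever the group and the isotropy. This answers a question of Lauret, and implies that a locally homogeneous quadratic closed $\G_2$-structure is torsion-free or extremally Ricci-pinched. We also prove that a complete closed $\G_2$-eigenform cannot be invariant under a cohomogeneity-one action of a unimodular solvable Lie group. Both results rest on an upper bound for the scalar curvature of homogeneous hypersurfaces.
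\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\G_2$-structure} on a seven-manifold $M$ is a three-form $\varphi$ whose stabiliser at each point is the compact exceptional group $\G_2$. It determines a metric and an orientation, and the holonomy lies in $\G_2$ as soon as $\varphi$ and its Hodge dual are both closed. Structures for which only $\varphi$ is closed are the starting point of Joyce's construction of compact manifolds with holonomy $\G_2$ \cite{J}, and of Bryant's Laplacian flow $\dot\varphi_t=\Delta_{\varphi_t}\varphi_t$ \cite{Br}.

The simplest non-stationary solutions of this flow would be those that evolve by scaling alone, as Einstein metrics do under the Ricci flow. Their initial values are the \emph{closed $\G_2$-eigenforms}, defined by
\begin{equation*}
d\varphi=0,\qquad \Delta_\varphi\varphi=\mu\varphi,\qquad \mu\in\bR\setminus\{0\}.
\end{equation*}
They form the case $\lambda=0$ of Bryant's family of \emph{$\lambda$-quadratic} closed $\G_2$-structures, which also contains the extremally Ricci-pinched (ERP) structures for $\lambda=\frac16$ and the Einstein ones for $\lambda=\frac12$. Ball \cite{Ba} has constructed examples for several values of $\lambda$, but we know of none, even locally, for $\lambda=0$. There are no compact ones \cite{Br,LW}.

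Lauret \cite[Section 3]{L} observed that only the values $0$, $\frac16$, $\frac12$ can occur on a homogeneous space with non-zero torsion, and asked whether a homogeneous closed $\G_2$-eigenform exists. The other two values are understood. The homogeneous ERP structures are classified in \cite{Ba}. The Einstein case was excluded for solvable groups in \cite{FFM}, and for all complete manifolds by Payne \cite{P}.

For eigenforms, only partial answers have been available. Nicolini \cite{N} excluded a family of solvable groups with a four-dimensional abelian ideal, assuming that the torsion is diagonal in a fixed basis. Freibert and Salamon \cite{FS} excluded left-invariant eigenforms on Lie groups whose Lie algebra has a nilpotent ideal of codimension one, and theirs is the work closest to ours. Related non-existence results concern transitive reductive groups \cite{PR} and invariant exact $\G_2$-structures on compact quotients of Lie groups \cite{FMR}.

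We answer Lauret's question in full: \emph{no closed $\G_2$-eigenform is locally homogeneous} (Theorem \ref{th:homogeneous}). The group need not be solvable, the isotropy need not be trivial, and the metric need not be complete. It follows that every locally homogeneous quadratic closed $\G_2$-structure with non-zero torsion is ERP (Corollary \ref{co:quadratic}).

We also go beyond the homogeneous setting: \emph{a complete closed $\G_2$-eigenform is not preserved by any unimodular solvable Lie group with a six-dimensional orbit} (Theorem \ref{th:cohomone}). The theorem of \cite{FS} is the special case in which this group is nilpotent and is a normal subgroup of a simply transitive group of automorphisms.

Our proofs are independent of \cite{FS}, and use neither lists of six-dimensional Lie algebras nor computer algebra. By an identity of Bryant, the cube of the torsion form defines a bounded vector field of constant non-zero divergence. The idea of playing this identity off against the Ricci curvature appears in \cite{P}. The Ricci tensor of an eigenform is indefinite, however, and volume comparison gives no contradiction. We use the Gauss equation instead. With $\mu=1$, it shows that in a homogeneous eigenform the orbits of the unimodular kernel of the group have scalar curvature at least
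\begin{equation*}
3\sqrt2-\tfrac{13}{3}=-0.0906\ldots
\end{equation*}
On the other hand, $\varphi$ has an invariant primitive of known norm, and this forces a solvable orbit to have scalar curvature at most $-\frac{3}{28}=-0.1071\ldots$ The same bound disposes of most non-solvable groups. Those that remain have a small nilradical, and are treated by contracting invariant forms with it, in the spirit of the multi-moment maps of Madsen and Swann \cite{MS} and of Baraglia's description of semi-flat coassociative fibrations \cite{Bar}.

One would like to know whether there is any complete closed $\G_2$-eigenform at all. We do not settle this question, nor its local version.

The sections are arranged as follows. Section \ref{sec:prelim} fixes notation and collects the algebra that we need. In Section \ref{sec:reduction}, we derive an inequality for families of parallel hypersurfaces, and in Section \ref{sec:six} we bound the scalar curvature of six-dimensional orbits. These results are applied to cohomogeneity one in Section \ref{sec:cohomone}, and to locally homogeneous spaces in Section \ref{sec:homogeneous}.

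\section{Preliminaries}\label{sec:prelim}

\subsection{$\G_2$-structures and coassociative planes}
The facts recalled here can be found in \cite{Br,HL}. Let $\varphi$ be a $\G_2$-structure on a vector space $T$ and set $\psi:=\star\varphi$. An oriented orthonormal basis $(e_1,\ldots,e_7)$ is \emph{adapted} if
\begin{equation*}
\varphi=e^{123}+\sum_{i=1}^3 e^i\wedge\omega_i,\qquad \psi=e^{4567}+\sum_{i=1}^3 e^{jk}\wedge\omega_i,
\end{equation*}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and
\begin{align*}
\omega_1&=e^{45}+e^{67}, & \omega_2&=e^{46}-e^{57}, & \omega_3&=-e^{47}-e^{56},\\
\bar\omega_1&=e^{45}-e^{67}, & \bar\omega_2&=e^{46}+e^{57}, & \bar\omega_3&=-e^{47}+e^{56}.
\end{align*}
The $\omega_i$ are self-dual and the $\bar\omega_i$ are anti-self-dual on $C:=\spa{e_4,\ldots,e_7}$. Monomials in the $e^i$ have norm one, and endomorphisms carry the Hilbert--Schmidt norm.

The group $\G_2$ acts transitively on orthonormal pairs, and simply transitively on orthonormal triples on which $\varphi$ vanishes, such as $(e_5,e_6,e_7)$. It is also transitive on the \emph{coassociative} four-planes, those on which $\varphi$ vanishes, and the stabiliser of $C$ acts as $\mathrm{SO}(3)$ on $C^\perp$. A three-form on a four-plane always vanishes on some three-plane, so we obtain:

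\begin{lemma}\label{le:fixed}
An element of the Lie algebra of $\G_2$ is zero if it annihilates a three-plane on which $\varphi$ vanishes, or if it annihilates any four-plane.
\end{lemma}

Let $\Lambda^2_{14}$ be the space of two-forms $\tau$ with $\tau\wedge\psi=0$, or equivalently $\tau\wedge\varphi=-\star\tau$. For such a form, define a vector $X$ by
\begin{equation*}
X^\flat:=\tfrac16\star(\tau^3).
\end{equation*}

\begin{lemma}\label{le:X}
Let $\tau\in\Lambda^2_{14}$ with $|\tau|^2=7$, and let $n$ be a unit vector. Then
\begin{equation*}
|X|^2\le\tfrac{343}{54},\qquad |n\hook\tau|^2\le\tfrac{14}{3}-\tfrac{36}{49}\ip{X}{n}^2.
\end{equation*}
\end{lemma}

\begin{proof}
In a suitable adapted basis, $\tau=a_1e^{23}+a_2e^{45}+a_3e^{67}$ with $\sum a_i=0$ and $\sum a_i^2=7$, and then $X=a_1a_2a_3\,e_1$. Both $\max a_i^2$ and $(a_1a_2a_3)^2$ are largest when two of the $a_i$ coincide, so $a_i^2\le\frac{14}{3}$ and $(a_1a_2a_3)^2\le\frac{343}{54}$. Hence $|n\hook\tau|^2\le\frac{14}{3}(1-\ip{e_1}{n}^2)$ and $\ip{e_1}{n}^2\ge\frac{54}{343}\ip{X}{n}^2$.
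\end{proof}

In an arbitrary adapted basis, the equation $\tau\wedge\psi=0$ says that
\begin{equation}\label{eq:tau}
\tau=\sum_{i=1}^3\Big(x_i(\omega_i-2e^{jk})+y_i\,\bar\omega_i+e^i\wedge\beta_i\Big),\qquad \sum_{i=1}^3\beta_i\wedge\omega_i=0,
\end{equation}
with $x,y\in\bR^3$ and $\beta_i\in C^*$. We identify $x$ and $y$ with the vectors $\sum x_ie_i$ and $\sum y_ie_i$, and put $|\beta|^2:=\sum|\beta_i|^2$. Then
\begin{equation}\label{eq:norms}
|\tau|^2=6|x|^2+2|y|^2+|\beta|^2,\qquad \tfrac12\tau^2(e_4,\ldots,e_7)=|x|^2-|y|^2.
\end{equation}

\begin{lemma}\label{le:beta}
In \eqref{eq:tau}, we have $\ip{\beta_2\wedge\beta_3}{\omega_1}\ge-\frac16|\beta|^2$.
\end{lemma}

\begin{proof}
Set $c:=\ip{\beta_2\wedge\beta_3}{\omega_1}$, so that $|c|\le|\beta_2||\beta_3|$. One has $|\beta_i\wedge\omega_i|=|\beta_i|$ and $\ip{\beta_2\wedge\omega_2}{\beta_3\wedge\omega_3}=-c$. The constraint in \eqref{eq:tau} therefore gives $|\beta_1|^2=|\beta_2|^2+|\beta_3|^2-2c$. Thus $|\beta|^2\ge4|c|-2c\ge-6c$.
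\end{proof}

\subsection{Closed $\G_2$-eigenforms}
A closed $\G_2$-structure on a connected manifold $M$ has a \emph{torsion form} $\tau$, with values in $\Lambda^2_{14}$, such that
\begin{equation*}
d\psi=\tau\wedge\varphi=-\star\tau,\qquad \Delta_\varphi\varphi=d\tau.
\end{equation*}
It is \emph{$\lambda$-quadratic} if $d\tau=\frac17(1+\lambda)|\tau|^2\varphi+\lambda\star(\tau\wedge\tau)$. In that case
\begin{equation}\label{eq:quadratic}
\begin{split}
d(\tau^3)&=\tfrac37(6\lambda-1)|\tau|^4\,\vol,\\
\Ric(v,v)&=\tfrac{4\lambda-3}{14}|\tau|^2|v|^2+\left(\tfrac12-\lambda\right)|v\hook\tau|^2,
\end{split}
\end{equation}
by \cite[(4.37), (4.66)]{Br}; see \cite[Section 3]{L} for this form of the second identity.

Suppose that $d\tau=\mu\varphi$ with $\mu\ne0$. Differentiating $\tau\wedge\psi=0$ gives $7\mu=|\tau|^2$. Hence $\varphi$ is $0$-quadratic, $\mu>0$, and we can rescale to achieve $\mu=1$. From now on, every closed $\G_2$-eigenform is normalised in this way, so that
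\begin{equation}\label{eq:eigen}
d\tau=\varphi,\qquad |\tau|^2=7,\qquad \Div X=-\tfrac72,
\end{equation}
and
\begin{equation}\label{eq:ric}
\Ric(v,v)=-\tfrac32|v|^2+\tfrac12|v\hook\tau|^2,\qquad \scal=-\tfrac72.
\end{equation}
Moreover, the four-form
\begin{equation*}
\chi:=\psi-\tfrac12\tau^2
\end{equation*}
is closed, because $d\psi=\tau\wedge d\tau$.

\subsection{Locally homogeneous spaces}\label{subsec:lochom}
\begin{definition}
A $\G_2$-structure $\varphi$ is \emph{locally homogeneous} if each point has a neighbourhood on which the vector fields preserving $\varphi$ span the tangent spaces.
\end{definition}

This includes homogeneous $\G_2$-structures, in particular left-invariant ones, and all their quotients.

More generally, let $\mfg$ be a Lie algebra of Killing fields on a connected Riemannian manifold that spans the tangent space $T$ at a point $o$. Let $\mfk$ be the subalgebra of fields vanishing at $o$, so $T=\mfg/\mfk$. As the bracket of $\mfg$ we take the negative of the bracket of vector fields. Invariant tensor fields near $o$ correspond to $\mfk$-invariant tensors on $T$, and for an invariant form $\gamma$,
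\begin{equation}\label{eq:CE}
d\gamma(V_0,\ldots,V_r)=\sum_{a<b}(-1)^{a+b}\gamma([V_a,V_b],V_0,\ldots,\widehat{V_a},\ldots,\widehat{V_b},\ldots,V_r).
\end{equation}

A Killing field $Y$ is determined by $Y_o$ and $(\nabla Y)_o$. So $\mfk$ acts faithfully on $T$, and it acts on $\mfg$ by endomorphisms that are skew-symmetric for the norm given by $|Y_o|^2+|(\nabla Y)_o|^2$. We identify $T$ with a $\mfk$-invariant complement $\mfm$ of $\mfk$. The linear form
\begin{equation*}
H(V):=-\tr\ad_V
\end{equation*}
vanishes on $\mfk$ and on $[\mfg,\mfg]$, and so defines a closed invariant one-form. An invariant vector field corresponds to some $v\in\mfm$ with $[\mfk,v]=0$, and \eqref{eq:CE} applied to $v\hook\vol$ yields
\begin{equation}\label{eq:div}
\Div v=H(v).
\end{equation}
In particular, invariant vector fields are divergence-free if $\mfg$ is unimodular.

\begin{definition}
A subalgebra $\mfb\subseteq\mfg$ is \emph{split} if $\ad_Y$ has only real eigenvalues on $\mfg$ for every $Y\in\mfb$.
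\end{definition}

A skew-symmetric endomorphism with real eigenvalues is zero. A split subalgebra therefore meets $\mfk$ trivially, and we regard it as a subspace of $T$. This applies to the nilradical $\mfn$ of $\mfg$.

Write $\mfg=\mfs\ltimes\mfr$ for a Levi decomposition. Since $[\mfg,\mfr]\subseteq\mfn$, the quotient $\mfg/\mfn$ is reductive, hence unimodular, and
\begin{equation}\label{eq:Hn}
H(V)=-\tr(\ad_V|_{\mfn}).
\end{equation}
If $\mfs$ is not compact, it contains a copy of $\mfsl(2,\bR)$. The upper triangular subalgebra $\mfb_0$ of this copy has real eigenvalues in every finite-dimensional representation. By Lie's theorem,
\begin{equation}\label{eq:borel}
\mfb_0+\mfn\ \text{ is a split subalgebra of dimension $\dim\mfn+2$, contained in $\ker H$.}
\end{equation}

\section{Reduction to six dimensions}\label{sec:reduction}

Let $n$ be a unit vector field with $dn^\flat=0$, defined on an open subset of a Riemannian manifold, and set $h:=\Div n$. The integral hypersurfaces $\Sigma$ of $n^\perp$ are parallel, with shape operator $\nabla n$ and mean curvature $h$. The Riccati and Gauss equations read
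\begin{gather}
n(h)=-|\nabla n|^2-\Ric(n,n),\label{eq:riccati}\\
\scal_\Sigma=\scal-2\Ric(n,n)+h^2-|\nabla n|^2.\label{eq:gauss}
\end{gather}

\begin{proposition}\label{pro:inequality}
Let $\varphi$ be a closed $\G_2$-eigenform, let $n$ be as above, and set $p:=\ip{X}{n}$. Then
\begin{equation*}
n(h)+h^2+\tfrac{18}{49}\,p^2\le\scal_\Sigma+\tfrac{13}{3}.
\end{equation*}
\end{proposition}

\begin{proof}
Eliminating $|\nabla n|^2$ between \eqref{eq:riccati} and \eqref{eq:gauss}, and using \eqref{eq:ric}, we get
\begin{equation*}
n(h)+h^2=\scal_\Sigma-\scal+\Ric(n,n)=\scal_\Sigma+2+\tfrac12|n\hook\tau|^2.
\end{equation*}
Now apply Lemma \ref{le:X}.
\end{proof}

This will be combined with the bound $\scal_\Sigma\le-\frac{3}{28}$ of the next section. The relevant constant is
\begin{equation*}
\varepsilon:=3\sqrt2-\tfrac{13}{3}+\tfrac{3}{28}=3\sqrt2-\tfrac{355}{84},
\end{equation*}
which is positive because $18\cdot84^2=127008>126025=355^2$.

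\begin{corollary}\label{co:inequality}
At a point where $\scal_\Sigma\le-\frac{3}{28}$ and $p\ne0$, the number $q:=-7/(2p)$ satisfies
\begin{equation*}
n(h)+h^2\le q^2-\varepsilon.
\end{equation*}
\end{corollary}

\begin{proof}
We have $\frac{18}{49}p^2=\frac{9}{2q^2}\ge3\sqrt2-q^2$, by the inequality between the arithmetic and geometric means.
\end{proof}

\section{Results in dimension six}\label{sec:six}

Throughout this section, $\varphi$ is a closed $\G_2$-eigenform, and $\mfh$ is a \emph{unimodular} Lie algebra of vector fields preserving $\varphi$ whose orbit $\Sigma$ through a point $o$ is six-dimensional. A Killing field vanishing on a hypersurface is zero. Hence Subsection \ref{subsec:lochom} applies to the action of $\mfh$ on $\Sigma$, and we denote its isotropy algebra by $\mfk$.

We shall use the formula for the scalar curvature of a left-invariant metric \cite[7.39]{Be}. If $(f_a)$ is an orthonormal basis of the Lie algebra, then
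\begin{equation}\label{eq:scal}
\scal=-\tfrac12\sum_a|df^a|^2-\tfrac12\sum_a\tr(\ad_{f_a}^2)-\sum_a(\tr\ad_{f_a})^2,
\end{equation}
where $\sum_a|df^a|^2=\sum_{a<b}|[f_a,f_b]|^2$.

\subsection{Split subalgebras}

\begin{proposition}\label{pro:split}
Suppose that $\mfh$ contains a split subalgebra $\mfb$ such that either $\dim\mfb=6$, or $\dim\mfb=5$ and $[\mfk,\mfb]\subseteq\mfb$. Then $\scal_\Sigma\le-\frac{3}{28}$.
\end{proposition}

\begin{proof}
The orbit $B$ of $\mfb$ through $o$ is locally a Lie group with a left-invariant metric. The forms $\tau$ and $\varphi$ restrict to left-invariant forms $\tau_\mfb$ and $\varphi_\mfb=d\tau_\mfb$ on it. Let $(f_a)$ be an orthonormal basis of $\mfb$ and set $D:=\sum_a|df^a|^2$. Since $\mfb$ is split, \eqref{eq:scal} gives $\scal_B\le-\frac12D$.

To bound $D$ from below, put $v_a:=(f_a\hook\tau_\mfb)^\sharp$. Then $\varphi_\mfb=\sum_adf^a\wedge v_a^\flat$, and so
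\begin{equation}\label{eq:CS}
|\varphi_\mfb|^4=\Big(\sum_a\ip{df^a}{v_a\hook\varphi_\mfb}\Big)^2\le D\sum_a|v_a\hook\varphi_\mfb|^2.
\end{equation}
Note that $\sum_a|v_a|^2=2|\tau_\mfb|^2\le14$.

If $\dim\mfb=6$, choose an adapted basis with $\mfb=e_1^\perp$. Then $|\varphi_\mfb|^2=4$ and $|v\hook\varphi_\mfb|^2=2|v|^2$ for $v\in\mfb$. So \eqref{eq:CS} gives $D\ge\frac{16}{28}$, and $\scal_\Sigma=\scal_B\le-\frac27$.

If $\dim\mfb=5$, choose an adapted basis with $\mfb=\spa{e_2,e_3}^\perp$. Then $\varphi_\mfb=e^1\wedge\omega_1$, so that $|\varphi_\mfb|^2=2$ and $|v\hook\varphi_\mfb|^2=|v|^2+\ip{v}{e_1}^2$ for $v\in\mfb$. By Lemma \ref{le:X},
\begin{equation*}
\sum_a|v_a\hook\varphi_\mfb|^2\le14+|e_1\hook\tau|^2\le\tfrac{56}{3}.
\end{equation*}
Hence $D\ge\frac{3}{14}$ and $\scal_B\le-\frac{3}{28}$.

It remains to compare $\scal_B$ with $\scal_\Sigma$ in this second case. Since $[\mfk,\mfb]\subseteq\mfb$, the subalgebra $\mfb+\mfk$ defines an $\mfh$-invariant foliation of $\Sigma$ near $o$, with $B$ as a leaf. Working in $\Sigma$, let $m$ be the unit normal of this foliation and $S$ the shape operator of $B$. The fields $m$ and $\nabla_mm$ are invariant, so both are divergence-free by unimodularity. Therefore $\tr S=0$ and
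\begin{equation*}
\Ric_\Sigma(m,m)=\Div(\nabla_mm)-m(\Div m)-|S|^2=-|S|^2.
\end{equation*}
The Gauss equation for $B\subset\Sigma$ now gives $\scal_\Sigma=\scal_B-|S|^2\le-\frac{3}{28}$.
\end{proof}

\subsection{Solvable orbits}

\begin{theorem}\label{th:solvable}
If $\mfh$ is solvable, then $\scal_\Sigma\le-\frac{3}{28}$.
\end{theorem}

\begin{proof}
Let $\mfn$ be the nilradical of $\mfh$. Every non-zero weight of the complexified adjoint representation is a sum of weights of $\mfh$ on the complexification of $\mfn/[\mfn,\mfn]$. Suppose that the latter include $r$ conjugate pairs of non-real weights, and let $\mfb$ be the common kernel of their imaginary parts. Then $\mfb$ is a split ideal of codimension at most $r$, and
\begin{equation*}
2r\le\dim(\mfn/[\mfn,\mfn])\le\dim\mfn\le\dim\mfb\le6.
\end{equation*}
If $\dim\mfb\ge5$, Proposition \ref{pro:split} applies. Otherwise $r\ge\dim\mfh-4\ge2$, which forces $\dim\mfh=6$ and $\mfn\cong\bR^4$. We assume this from now on.

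By \eqref{eq:CE}, $\varphi=d\tau$ vanishes on $\mfn$. So there is an adapted basis with $\mfn=C$ and $\mfh=e_1^\perp$. For $j=2,3$, the endomorphisms $\ad_{e_j}|_\mfn$ are trace-free and commute. Let $S_j$ be their symmetric parts, and set $s^2:=|S_2|^2+|S_3|^2$. Their skew-symmetric parts cancel between the first two sums in \eqref{eq:scal}, so $\scal_\Sigma\le-s^2$.

In the basis $(\omega_i,\bar\omega_i)$ of $\Lambda^2\mfn^*$, the element $e_j$ acts by a block matrix
\begin{equation*}
\begin{pmatrix}a_j\times\cdot& P_j\\ P_j^t& b_j\times\cdot\end{pmatrix},\qquad a_j,b_j\in\bR^3,\quad |P_j|=|S_j|.
\end{equation*}
The equality of norms is seen by diagonalising $S_j$. By \eqref{eq:CE}, this matrix sends $\tau|_\mfn$, which has components $(x,y)$, to $\varphi(e_j,\cdot,\cdot)|_\mfn=\omega_j$. Thus
\begin{equation}\label{eq:ax}
a_j\times x=\delta_j-P_jy\qquad(j=2,3),
\end{equation}
where $(\delta_1,\delta_2,\delta_3)$ is the standard basis of $\bR^3$. Since the two matrices commute, we also have $(a_2\times a_3)\times\cdot=P_3P_2^t-P_2P_3^t$, and so $|a_2\times a_3|\le|P_2||P_3|\le\frac12s^2$.

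Consider the linear map $\bR^2\to\bR^3$ with columns $a_2\times x$ and $a_3\times x$. By \eqref{eq:ax}, both of its singular values are at least $1-s|y|$. Their product is
\begin{equation*}
|(a_2\times x)\times(a_3\times x)|=|\ip{a_2\times a_3}{x}|\,|x|\le\tfrac12s^2|x|^2.
\end{equation*}
Hence $1\le s\,(|y|+|x|/\sqrt2)$. From $6|x|^2+2|y|^2\le7$ and the Cauchy--Schwarz inequality, we get $(|y|+|x|/\sqrt2)^2\le\frac{49}{12}$. Therefore $\scal_\Sigma\le-\frac{12}{49}<-\frac{3}{28}$.
\end{proof}

\section{Closed $\G_2$-eigenforms of cohomogeneity one}\label{sec:cohomone}

\begin{theorem}\label{th:cohomone}
Let $\varphi$ be a closed $\G_2$-eigenform on a connected manifold $M$. Suppose that $\varphi$ is preserved by a unimodular solvable Lie algebra $\mfh$ of vector fields that has a six-dimensional orbit. Then the metric of $\varphi$ is incomplete.
\end{theorem}

\begin{proof}
Assume that the metric is complete. Let $\gamma\colon\bR\to M$ be a unit speed geodesic that is orthogonal at $o=\gamma(0)$ to a six-dimensional orbit. Set $p(t):=\ip{X}{\gamma'(t)}$. Reversing $\gamma$ if necessary, we may suppose that $p(0)\le0$.

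The inner product of a Killing field with $\gamma'$ is constant, so $\gamma$ is orthogonal to every orbit that it meets. Choose $Y_1,\ldots,Y_6\in\mfh$ linearly independent at $o$, set $W(t):=|Y_1\wedge\cdots\wedge Y_6|_{\gamma(t)}$, and let $[0,t_+)$ be the maximal interval on which $W>0$.

For $t$ in this interval, the orbits near $\gamma(t)$ are parallel hypersurfaces. Their unit normal $n$, which extends $\gamma'$, is $\mfh$-invariant, and their mean curvature is $h=W'/W$. The component of $X$ tangent to the orbits is invariant, so it is divergence-free by unimodularity. Hence \eqref{eq:eigen} becomes
\begin{equation}\label{eq:p}
p'+hp=-\tfrac72,\qquad\text{that is,}\qquad (pW)'=-\tfrac72W.
\end{equation}
Thus $pW$ is negative and decreasing on $(0,t_+)$. Since $p$ is bounded, $W$ cannot tend to zero as $t\to t_+$. So $t_+=\infty$.

For $t>0$, put $q:=-7/(2p)>0$. Lemma \ref{le:X} gives $q^2\ge\frac{27}{14}$. By \eqref{eq:p}, the function $f:=q'/q$ equals $h-q$. Theorem \ref{th:solvable} and Corollary \ref{co:inequality} now yield
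\begin{equation*}
f'=h'-q'\le q^2-(f+q)^2-\varepsilon-q'=-f^2-3q'-\varepsilon.
\end{equation*}
So $(f+3q)'\le-\varepsilon$, and $f\le f+3q$ tends to $-\infty$. As $f=(\log q)'$, it follows that $q\to0$, contradicting $q^2\ge\frac{27}{14}$.
\end{proof}

\section{Closed $\G_2$-eigenforms on locally homogeneous spaces}\label{sec:homogeneous}

Our main result is:

\begin{theorem}\label{th:homogeneous}
There is no locally homogeneous closed $\G_2$-eigenform. In particular, no seven-dimensional Lie group carries a left-invariant closed $\G_2$-eigenform.
\end{theorem}

Assume the contrary. Let $\mfg$ be a Lie algebra of vector fields that preserve a closed $\G_2$-eigenform $\varphi$ near a point $o$ and span the tangent space there. We use the notation of Subsection \ref{subsec:lochom}. By \eqref{eq:eigen} and \eqref{eq:div},
\begin{equation}\label{eq:HX}
H(X)=-\tfrac72.
\end{equation}
So $H=h\,n^\flat$, where $n$ is an invariant unit vector field with $dn^\flat=0$ and $h=\Div n$ is a positive constant. Lemma \ref{le:X} gives
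\begin{equation}\label{eq:h}
h^2\ge\tfrac{27}{14}.
\end{equation}
The ideal $\mfh:=\ker H$ is unimodular and contains $\mfk$, $\mfs$ and $\mfn$. Its orbits $\Sigma$ are the integral hypersurfaces of $n^\perp$.

\begin{proposition}\label{pro:reduction}
The Lie algebra $\mfg$ is not solvable, $\mfh$ has no split subalgebra as in Proposition \ref{pro:split}, and $1\le\dim\mfn\le4$.
\end{proposition}

\begin{proof}
By \eqref{eq:HX}, the number $q$ of Corollary \ref{co:inequality} equals $h$. If we had $\scal_\Sigma\le-\frac{3}{28}$, that corollary would give $h^2\le h^2-\varepsilon$. So the first two assertions follow from Theorem \ref{th:solvable} and Proposition \ref{pro:split}. Since $\mfn$ is a split ideal of $\mfh$, we obtain $\dim\mfn\le4$. Finally, $\mfn\ne0$ by \eqref{eq:Hn}.
\end{proof}

We exclude the four remaining dimensions in the next three subsections, and this will prove Theorem \ref{th:homogeneous}. The following formula is used in each of them.

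Suppose that $\mfn$ is abelian, with orthonormal basis $Y_1,\ldots,Y_r$. For an invariant form $\gamma$, set $\gamma_\mfn:=\gamma(Y_1,\ldots,Y_r,\ldots)$. This form is again invariant, since $\mfk$ acts on $\mfn$ with trace zero. We claim that
\begin{equation}\label{eq:contract}
(d\gamma)_\mfn=(-1)^r\big(d\gamma_\mfn+H\wedge\gamma_\mfn\big).
\end{equation}
Indeed, in \eqref{eq:CE} the brackets of two $Y_a$'s vanish, and the brackets of two other arguments produce $d\gamma_\mfn$. The brackets of another argument $V$ with the $Y_a$'s produce the trace of $\ad_V$ on $\mfn$, which is $-H(V)$ by \eqref{eq:Hn}.

Whenever an adapted basis has been chosen, $x,y,\beta$ denote the components of $\tau$ in \eqref{eq:tau}. From $d\psi=-\star\tau$ we get
\begin{equation}\label{eq:dpsi}
d\psi(V,e_4,\ldots,e_7)=2\ip{x}{V}\qquad(V\in T).
\end{equation}
If $\chi(e_4,\ldots,e_7)=0$, then \eqref{eq:norms} shows that
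\begin{equation}\label{eq:chi}
|y|^2=|x|^2-1,\qquad |\beta|^2=9-8|x|^2.
\end{equation}

\subsection{The case $\dim\mfn\le2$}

\begin{lemma}\label{le:dim12}
We have $\dim\mfn\notin\{1,2\}$.
\end{lemma}

\begin{proof}
Suppose that $\mfn$ is spanned by a unit vector $Y$. Then $\ip{\nabla_Yn}{Y}=-\ip{[n,Y]}{Y}=h$ by \eqref{eq:Hn}. Using \eqref{eq:riccati} and \eqref{eq:ric}, we get $h^2\le|\nabla n|^2=-\Ric(n,n)\le\frac32$, contrary to \eqref{eq:h}.

Now let $\dim\mfn=2$. Then $\mfn$ is abelian, and we choose an adapted basis with $(Y_1,Y_2)=(e_2,e_3)$. We have
\begin{equation*}
\tau_\mfn=-2x_1,\qquad \varphi_\mfn=e^1,\qquad \psi_\mfn=\omega_1,\qquad (d\psi)_\mfn=-\star(\tau\wedge e^{23}).
\end{equation*}
Applied to $\tau$, formula \eqref{eq:contract} gives $e^1=-2x_1H$. So $H=c\,e^1$, with $c^2=h^2$ and $2cx_1=-1$.

Next, differentiate the identity $\omega_1\wedge\psi=2\star e^1$, using \eqref{eq:div} on the right and \eqref{eq:contract} for $\psi$ on the left. This gives
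\begin{equation*}
2c\,\vol=(d\psi)_\mfn\wedge\psi-H\wedge\omega_1\wedge\psi+\omega_1\wedge d\psi=(-2x_1-2c-2x_1)\,\vol.
\end{equation*}
Hence $c=-x_1$ and $h^2=\frac12$, which again contradicts \eqref{eq:h}.
\end{proof}

\subsection{The case $\dim\mfn=3$}

\begin{lemma}\label{le:line}
If $\dim\mfn=3$, then $\mfn$ contains no one-dimensional ideal of $\mfg$.
\end{lemma}

\begin{proof}
Let $\bR Z$ be such an ideal. Since $\mfn$ is nilpotent, $Z$ is central in $\mfn$ and $[\mfn,\mfn]\subseteq\bR Z$. So $\varphi=d\tau$ vanishes on $\mfn$, by \eqref{eq:CE}.

The restriction of $\tau$ to $\bR Z\times\mfn$ is an element $u$ of the two-dimensional $\mfg$-module $E:=(\bR Z\otimes(\mfn/\bR Z))^*$, on which $\mfn$ acts trivially. By \eqref{eq:CE},
\begin{equation*}
(V.u)(Z,Y)=\varphi(V,Z,Y)\qquad(V\in\mfg,\ Y\in\mfn).
\end{equation*}
As $\varphi(\cdot,Z,Y)\ne0$ for $Y\notin\bR Z$, we have $\mfg.u=E$, and in particular $u\ne0$.

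The isotropy algebra acts by skew-symmetric endomorphisms and annihilates $u$. It therefore acts trivially on $E$ and on $\bR Z$, and hence on $\mfn$. Lemma \ref{le:fixed} gives $\mfk=0$.

Now $\mfg/\mfn$ is four-dimensional, reductive and not solvable, so it is $\mfs\oplus\bR$ with $\dim\mfs=3$. Since $\mfg.u=E$, the action of $\mfs$ on $E$ is non-trivial, and so $\mfs\cong\mfsl(2,\bR)$. Then \eqref{eq:borel} provides a five-dimensional split subalgebra of $\mfh$. As $\mfk=0$, this contradicts Proposition \ref{pro:reduction}.
\end{proof}

\begin{lemma}\label{le:dim3}
We have $\dim\mfn\ne3$.
\end{lemma}

\begin{proof}
Suppose that $\dim\mfn=3$. By Lemma \ref{le:line}, $\mfn$ is not the Heisenberg algebra, so it is abelian. The radical $\mfr$ then acts on $\mfn$ by endomorphisms that commute with the action of $\mfg$. If $\mfs$ acted trivially, these endomorphisms would have a common real eigenvector. If $\mfs$ acted non-trivially but reducibly, its fixed line would be an ideal. Both are excluded by Lemma \ref{le:line}.

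Hence $\mfs$ acts irreducibly and, the dimension being odd, $\mfr$ acts by real scalars. Since $H\ne0$, there exists $A\in\mfr$ with
\begin{equation*}
\ad_A|_\mfn=-\mathrm{id},\qquad H(A)=3,\qquad [A,\mfg]\subseteq\mfn.
\end{equation*}

As $\varphi=d\tau$ vanishes on $\mfn$, there is an adapted basis with $\mfn=\spa{e_5,e_6,e_7}$. The restrictions $\omega_i|_\mfn=-\bar\omega_i|_\mfn$ form a basis of $\Lambda^2\mfn^*$, and
\begin{equation*}
u:=\tau|_\mfn=\sum_i(x_i-y_i)\,\omega_i|_\mfn.
\end{equation*}
By \eqref{eq:CE}, we have $V.u=\varphi(V,\cdot,\cdot)|_\mfn$ for all $V\in\mfg$. So $V\mapsto V.u$ sends $e_i$ to $\omega_i|_\mfn$ for $i\le3$, and its kernel is the subalgebra $\mfc=\mfk+\mfn+\bR e_4$. From $A.u=2u$ we obtain
\begin{equation}\label{eq:A}
A\equiv2(x-y)\mod\mfc.
\end{equation}

We show next that $H$ vanishes on $\mfc$. The algebra $\mfk$ preserves $\mfn$ and $C$, so it annihilates $e_4\in\mfm$. Hence $\ad_{e_4}$ is zero on $\mfc/\mfn$. On $\mfg/\mfc$, which is isomorphic to $\Lambda^2\mfn^*$ as a $\mfc$-module, its trace is $2H(e_4)$ by \eqref{eq:Hn}. Since $\mfg/\mfn$ is unimodular, $H(e_4)=0$.

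Let $\gamma$ be an invariant four-form, and evaluate \eqref{eq:contract} on $(A,e_4)$. Because $[A,e_4]\in\mfn$ and $H(e_4)=0$, the result is
\begin{equation*}
d\gamma(A,e_4,\ldots,e_7)=3\gamma(e_4,\ldots,e_7).
\end{equation*}
Taking $\gamma=\chi$ shows that \eqref{eq:chi} holds, and in particular $|x|^2\le\frac98$. Taking $\gamma=\psi$, and using \eqref{eq:dpsi} and \eqref{eq:A}, gives $4\ip{x}{x-y}=3$. Thus
\begin{equation*}
\left(|x|^2-\tfrac34\right)^2=\ip{x}{y}^2\le|x|^2\left(|x|^2-1\right),
\end{equation*}
which means that $|x|^2\ge\frac98$. So equality holds throughout, and $\beta=0$, $y=\frac13x$.

Since $\beta=0$, formula \eqref{eq:tau} gives $X=-2(|x|^2-|y|^2)\,x=-2x$. By \eqref{eq:A}, $A\equiv\frac43x=-\frac23X$ modulo $\mfc$. But then \eqref{eq:HX} yields $3=H(A)=\frac73$, a contradiction.
\end{proof}

\subsection{The case $\dim\mfn=4$}

\begin{lemma}\label{le:abelian}
If $\dim\mfn=4$, then $\mfn$ is abelian.
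\end{lemma}

\begin{proof}
By Proposition \ref{pro:reduction} and \eqref{eq:borel}, the Levi factor $\mfs$ is non-zero and compact. Suppose that $\mfn$ is not abelian. It is then either the sum of $\bR$ and the Heisenberg algebra, or the four-dimensional filiform algebra. In both cases it has characteristic ideals of dimensions one and two. A compact semisimple Lie algebra has no non-trivial real representation of dimension at most two, so $[\mfs,\mfn]=0$.

The space $\mfh/(\mfk+\mfn)$ has dimension two, whereas $\dim\mfs\ge3$. So some non-zero element of $\mfs$ has the form $\kappa+Y$ with $\kappa\in\mfk$ and $Y\in\mfn$, and necessarily $\kappa\ne0$. On $\mfn$, the endomorphism $\ad_\kappa=-\ad_Y$ is both skew-symmetric and nilpotent, hence zero. This contradicts Lemma \ref{le:fixed}.
\end{proof}

\begin{lemma}\label{le:dim4}
We have $\dim\mfn\ne4$.
\end{lemma}

\begin{proof}
Otherwise $\mfn$ is abelian, $\varphi=d\tau$ vanishes on it, and we can choose an adapted basis with $\mfn=C$. Applying \eqref{eq:contract} to $\psi$, and using \eqref{eq:dpsi}, gives
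\begin{equation*}
H=2x^\flat.
\end{equation*}
Applying it to $\chi$ gives $\chi(e_4,\ldots,e_7)\,H=0$. So \eqref{eq:chi} holds.

We now determine $|\beta|$. Grade forms by their degree in $e^4,\ldots,e^7$, and consider the invariant form $\nu:=e^{4567}$. By the Leibniz rule, every component of $d\nu$ has degree at least three. The form $\psi-\nu$ has degree two, and since $\mfn$ is an abelian ideal, \eqref{eq:CE} shows that every component of $d(\psi-\nu)$ has degree at most two. Hence $d\nu$ is the part of $d\psi=-\star\tau$ of degree at least three, that is,
\begin{equation*}
d\nu=-\star\sum_i\left(-2x_ie^{jk}+e^i\wedge\beta_i\right).
\end{equation*}
Differentiating $\tau\wedge\nu=-2\star x^\flat$, and using \eqref{eq:div}, we find that
\begin{equation*}
-4|x|^2\,\vol=\varphi\wedge\nu+\tau\wedge d\nu=\left(1-4|x|^2-|\beta|^2\right)\vol.
\end{equation*}
Thus $|\beta|=1$, and \eqref{eq:chi} gives $|x|=1$ and $y=0$.

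Choose the adapted basis so that $x=e_1$. Then $H=2e^1$, and the restriction of $\tau$ to $e_1^\perp$ is $\omega_1-2e^{23}+e^2\wedge\beta_2+e^3\wedge\beta_3$. Taking its cube and applying Lemma \ref{le:beta}, we obtain
\begin{equation*}
H(X)=-2\left(2+\ip{\beta_2\wedge\beta_3}{\omega_1}\right)\le-\tfrac{11}{3}<-\tfrac72.
\end{equation*}
This contradicts \eqref{eq:HX}.
\end{proof}

Proposition \ref{pro:reduction} and Lemmas \ref{le:dim12}, \ref{le:dim3} and \ref{le:dim4} leave no possibility for $\dim\mfn$. The proof of Theorem \ref{th:homogeneous} is complete.

\subsection{Quadratic closed $\G_2$-structures}

\begin{corollary}\label{co:quadratic}
A locally homogeneous $\lambda$-quadratic closed $\G_2$-structure with $\tau\ne0$ has $\lambda=\frac16$. In particular, up to scaling, the homogeneous quadratic closed $\G_2$-structures with $\tau\ne0$ are the homogeneous ERP structures classified in \cite{Ba}.
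\end{corollary}

\begin{proof}
The function $|\tau|$ is constant, and we scale so that $|\tau|^2=7$. As in \cite[Section 3]{L}, Bryant's identity \cite[(4.69)]{Br} then reduces to $\lambda(2\lambda-1)\tau^3=0$. If $\tau^3=0$, then $\lambda=\frac16$ by \eqref{eq:quadratic}. The value $\lambda=0$ is excluded by Theorem \ref{th:homogeneous}.

For $\lambda=\frac12$, we use a local form of the argument in \cite{P}. Equations \eqref{eq:quadratic} and \eqref{eq:div} give $H(X)=7$ and $\Ric=-\frac12g$. Write $H=h\,n^\flat$ as before. Lemma \ref{le:X} implies that $h^2\ge\frac{54}{7}$, whereas \eqref{eq:riccati} implies that $h^2\le6|\nabla n|^2=3$. So this value is impossible too.
\end{proof}

\begin{remark}
Proposition \ref{pro:inequality} holds for every closed $\G_2$-eigenform, but it gives no obstruction when the hypersurfaces have positive scalar curvature. In the homogeneous case, that possibility was removed by the algebraic arguments of this section. We have no substitute for them in general, not even for cohomogeneity-one actions of arbitrary Lie groups.
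\end{remark}

\end{document}
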